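\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ex}{ex}
\newcommand{\cP}{\mathcal P}

\title{Planar Tur\'an numbers of paths and a planar Erd\H os--Gallai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex_{\cP}(n,P_k)$ be the largest number of edges in an $n$-vertex planar graph with no path on $k$ vertices. This number was known for $k\le 11$. We determine it exactly for every $k\ge 9$ and all sufficiently large $n$. Its leading coefficient is $3-1/h(\lfloor k/3\rfloor)$, where $h(2)=1$, $h(3)=2$, and $h(m)=h(\lceil m/2\rceil)+2h(\lfloor m/2\rfloor)$. For every $k\ge 7$ and every $n$, we also determine to within $3$ the largest number of edges in an $n$-vertex planar graph with no cycle of length at least $k$. Both results rest on an exact version, for cycles through a given edge of a triangulation, of the Chen--Yu theorem on long cycles.
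\end{abstract}

\section{Introduction} \label{sec:introduction}

Two of the basic results of extremal graph theory are due to Erd\H os and Gallai \cite{EG}. An $n$-vertex graph that does not contain the $k$-vertex path $P_k$ has at most $\frac{k-2}{2}n$ edges, and one with no cycle of length at least $k$ has at most $\frac{k-1}{2}(n-1)$ edges. In this paper we find the sharp planar versions of both statements.

Dowden \cite{Dowden} introduced the \emph{planar Tur\'an number} $\ex_{\cP}(n,H)$, the largest number of edges in an $H$-free planar graph on $n$ vertices. For paths and cycles, sharp bounds have been found a few lengths at a time. Lan and Shi \cite{LS} treated the paths $P_k$ with $k\le 11$. The cycles $C_4$ and $C_5$ were treated by Dowden, $C_6$ by Ghosh, Gy\H ori, Martin, Paulos, and Xiao \cite{C6}, and $C_7$ by Shi, Walsh, and Yu \cite{C7} and by Gy\H ori, Li, and Zhou \cite{GLZ}.

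Greater lengths bring a new difficulty, pointed out by Cranston, Lidick\'y, Liu, and Shantanam \cite{CLLS}. Moon and Moser \cite{MM} built triangulations on $\Omega(k^{\log_23})$ vertices with no $P_k$, and Chen and Yu \cite{CY} proved that this order is optimal. Gy\H ori, Varga, and Zhu \cite{GVZ} glued such triangulations along an edge to obtain graphs with $3n-6-O(n/k^{\log_23})$ edges and no cycle of length at least $k$. Shi, Walsh, and Yu \cite{Dense} proved the upper bound $3n-6-n/(4k^{\log_23})$, even for $C_k$-free graphs, and noted that it is a planar analogue of the Erd\H os--Gallai theorem. These results leave a constant factor undetermined in the number of missing edges. To remove it, one needs the exact order of the best triangulations.

The answer is given by the function $h$ with
$$h(2)=1,\qquad h(3)=2,\qquad h(m)=h(\lceil m/2\rceil)+2h(\lfloor m/2\rfloor)\quad (m\ge 4).$$
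Its first values are $1,2,3,4,6,7,9,10,12,14,18$.

\begin{theorem} \label{main}
Let $k=3\ell+r$, where $\ell\ge 3$ and $r\in\{0,1,2\}$, and let $\sigma$ be the maximum of $h(\ell+i)+h(\ell+r-i)-2h(\ell)$ over $0\le i\le r$. For all sufficiently large $n$,
$$\ex_{\cP}(n,P_k)=3n-5-\left\lceil\frac{n-2-\sigma}{h(\ell)}\right\rceil.$$
\end{theorem}

Together with \cite{LS}, this covers every path. We also obtain bounds of Erd\H os--Gallai type that hold for all $n$.

\begin{theorem} \label{main EG}
Let $G$ be a planar graph on $n\ge 3$ vertices.
\begin{enumerate}[$(i)$]
\item If $k\ge 9$ and $G$ is $P_k$-free, then $e(G)<\bigl(3-\frac{1}{h(\lfloor k/3\rfloor)}\bigr)n$.
\item If $k\ge 7$ and $G$ has no cycle of length at least $k$, then $e(G)\le\bigl(3-\frac{1}{h(\lfloor (k-1)/2\rfloor)}\bigr)(n-1)$.
\end{enumerate}
For all such $n$ and $k$, these bounds are attained to within $6$ and $3$ edges, respectively.
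\end{theorem}

The lower bounds come from the gluing construction of \cite{GVZ} with optimally chosen triangulations. The upper bounds will be deduced from the following result, which is the core of the paper.

\begin{theorem} \label{main triangulation}
Let $m\ge 2$. The largest order of a plane triangulation with an edge $xy$ such that every $x$-$y$ path has length at most $m$ is exactly $h(m)+2$.
\end{theorem}

Our starting point is an idea of Chen and Yu \cite{CY}: divide a graph into three parts and route a path through the two largest. For stacked triangulations this argument also appears in \cite{RAN}. Applied directly, it only gives Theorem \ref{main triangulation} up to a factor of about $3/2$, and most of our work goes into removing that factor.

All graphs are simple, and parallel edges created by contraction are merged. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N[v]$ for the closed neighborhood of $v$. We regard $K_3$ as a triangulation with two faces. A \emph{near triangulation} is $K_2$ or a $2$-connected plane graph whose inner faces are triangles. An \emph{$s$-$t$ chain} is either a single vertex $s=t$, or a connected graph $G$ such that $G+st$ is $K_2$ or is $2$-connected. Each of the two closed sides of a triangle in a plane graph is a \emph{patch}, and the vertices of the triangle are its \emph{corners}. Triangles do not cross, so two patches are nested, share no face, or together contain all faces. We use the standard fact that every minimal vertex cut of a triangulation induces a separating cycle.

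\section{Proof strategy and extremal graphs} \label{sec:strategy}

In Section \ref{sec:near} we find a long path between the ends of an outer edge of a near triangulation. In Section \ref{sec:triangulations} we prove Theorem \ref{main triangulation} by concatenating such paths from two parts of comparable size. In Section \ref{sec:2-connected} we reduce $2$-connected planar graphs to triangulations by taking minors, and in Section \ref{sec:main} we prove Theorems \ref{main} and \ref{main EG}.

We begin with the arithmetic. Let $\varphi(0)=0$, $\varphi(1)=1$, and
$$\varphi(m)=\varphi(\lceil m/2\rceil)+2\varphi(\lfloor m/2\rfloor)\qquad(m\ge 2).$$
By induction, $\varphi$ and $h$ are strictly increasing, $\varphi(m)$ is odd for $m\ge 1$, and $\varphi(m)\le 3h(m)$ for $m\ge 2$. The function $\varphi$ counts the odd entries in the first $m$ rows of Pascal's triangle, and part $(i)$ below is a known property of it.

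\begin{lemma} \label{lem:phi}
Let $a\ge b\ge 0$ be integers.
\begin{enumerate}[$(i)$]
\item $\varphi(a)+2\varphi(b)\le\varphi(a+b)$.
\item If $b\ge 1$ and $a\le 2b+1$, then $\varphi(a)+\varphi(b)\le 2h(a+b)$.
\item Every $m\ge 2$ can be written as $a+b$ with $b\le a\le 2b$ and $\varphi(a)+\varphi(b)=2h(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a_1=\lceil a/2\rceil$ and $a_0=\lfloor a/2\rfloor$, and similarly for $b$. Consider the three pairs $(a_1,b_0),(a_0,b_1),(a_0,b_0)$ if $a$ and $b$ are both odd, and $(a_1,b_1),(a_0,b_0),(a_0,b_0)$ otherwise. Their sums are at most $\lceil\frac{a+b}2\rceil$, $\lfloor\frac{a+b}2\rfloor$, $\lfloor\frac{a+b}2\rfloor$, with equality in the second case. We use induction, adding the statements for these pairs.

Part $(i)$ is immediate if $b=0$ or $a=b$. Otherwise induction applies to all three pairs.

Part $(ii)$ is immediate if $b=1$. For $b\ge 2$ all three pairs, suitably ordered, satisfy the hypothesis unless $(a,b)=(4t+3,2t+1)$. In that case
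$$\varphi(a)+\varphi(b)=3\bigl(\varphi(2t+1)+\varphi(t+1)\bigr)\le 6h(3t+2)=2h(a+b).$$

For $(iii)$, choose a power $p$ of two and write $m=a+b$ with $p\le b\le a\le 2p$, where $b=p$ or $a=2p$. Equality holds for $p=1$. For $p\ge 2$ one of $a,b$ is even, and the three pairs have the same form with $p/2$ in place of $p$.
\end{proof}

For real $s\ge 0$, let $\rho(s)$ be the least integer $a\ge 0$ with $\varphi(a)\ge s$.

\begin{lemma}
For $s,t\ge 0$ and $M>0$ we have
\begin{align}
\rho(s)+\rho(t)&\ge\rho(s+t+\min\{s,t\}), \label{three}\\
2h\bigl(\rho(s)+\rho(M-s)\bigr)&\ge M\quad\text{if } M/4\le s\le 3M/4, \label{split}\\
2h\bigl(q+\rho(\tfrac{M-s}{2})\bigr)&\ge M\quad\text{if } 2M/3\le s\le M \text{ and } 2h(q)\ge s. \label{extend}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{three} follows from Lemma \ref{lem:phi}$(i)$. For \eqref{split}, assume $s\le M/2$. Then $\rho(s)\le\rho(M-s)\le 2\rho(s)$, so Lemma \ref{lem:phi}$(ii)$ applies. For \eqref{extend}, write $q=a+b$ as in Lemma \ref{lem:phi}$(iii)$ and let $c=\rho(\frac{M-s}{2})$. As $\frac{M-s}{2}\le s/4\le\varphi(b)$, we have $c\le b$. Hence $2h(q+c)\ge\varphi(a)+\varphi(b+c)\ge 2h(q)+2\varphi(c)\ge M$.
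\end{proof}

We next describe the extremal graphs. Let $S_1$ be a plane triangle. For $p\ge 2$, obtain $S_p$ from a triangle by adding a \emph{center} adjacent to its corners and filling the three inner faces with $S_{\lceil p/2\rceil}$, $S_{\lfloor p/2\rfloor}$, $S_{\lfloor p/2\rfloor}$. Then $S_p$ has $\varphi(p)$ inner faces. Given $m=a+b$ as in Lemma \ref{lem:phi}$(iii)$, let $Q_m$ be obtained by placing $S_a$ and $S_b$ on the two sides of a triangle $xyz$. This is a triangulation on $h(m)+2$ vertices.

\begin{lemma} \label{lem:construction}
Every path in $Q_m-\{x,y\}$ has at most $m-1$ vertices, and at most $\lfloor 2m/3\rfloor-1$ if it avoids $z$.
\end{lemma}
\begin{proof}
We first show by induction that a path of inner vertices of $S_p$ has at most $p-1$ vertices. Let $p\ge2$, and consider disjoint such paths that avoid the center. Each has at most $\lfloor p/2\rfloor-1$ vertices, unless $p$ is odd and it is a path on $\lceil p/2\rceil-1$ vertices in $S_{\lceil p/2\rceil}$. By induction such a path contains the center of $S_{\lceil p/2\rceil}$, so there is at most one. Deleting the center of $S_p$ from a path leaves at most two paths, and the bound $p-1$ follows.

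The same count, with three paths, shows that a path using inner vertices of $S_p$ and one corner has at most $p+\lfloor p/2\rfloor-1$ vertices. This is at most $m-1$ for $p\in\{a,b\}$. A path using inner vertices of both $S_a$ and $S_b$ has at most $(a-1)+1+(b-1)$ vertices. A path avoiding $z$ has at most $a-1$.
\end{proof}

In particular, every $x$-$y$ path in $Q_m$ has length at most $m$. This is the lower bound in Theorem \ref{main triangulation}.

Gluing $s$ triangulations along a common edge $xy$ gives a planar graph with $3n-5-s$ edges, where $n$ is its order. Note that $Q_\ell$ contains a triangulation through $xy$ of each order from $3$ to $h(\ell)+2$. Using copies of $Q_\ell$ and one such subgraph, we can take $s=\lceil (n-2)/h(\ell)\rceil$. By Lemma \ref{lem:construction} the resulting graph has no $P_{3\ell}$ and no cycle longer than $2\ell$. It has at least $3n-6-(n-3)/h(\ell)$ edges, which proves the last sentence of Theorem \ref{main EG}.

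For Theorem \ref{main}, use $Q_{\ell+i}$ and $Q_{\ell+r-i}$ in place of two copies of $Q_\ell$, where $i$ attains $\sigma$. Now $s=\lceil(n-2-\sigma)/h(\ell)\rceil$ suffices. Deleting $x$ and $y$ from a path leaves at most three paths. Since $\lfloor 2(\ell+2)/3\rfloor\le\ell$, each has at most $\ell-1$ vertices unless it contains the vertex $z$ of one of the two special triangulations. So every path has at most $2+3(\ell-1)+r=k-1$ vertices. This proves the lower bound in Theorem \ref{main}.

\section{Near Triangulations} \label{sec:near}

A \emph{strip} is a plane $x$-$y$ chain, with distinct $x,y$ on the outer face, whose inner faces are triangles. Its outer boundary consists of two $x$-$y$ paths, the \emph{top} and the \emph{bottom}. The next lemma is a sharpened form, for triangulated graphs, of the weighted path theorem in \cite{CY}.

\begin{lemma} \label{lem:strip}
Let $G$ be a strip with $f$ inner faces, top $T$, and bottom $R$, where $R$ is an induced path. Give each edge $e$ of $T$ a positive integer length $\lambda(e)$, and all other edges length $1$. Then $G$ has an $x$-$y$ path of length at least $\rho(\mu(G))$, where
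$$\mu(G)=f+\sum_{e\in E(T)}\varphi(\lambda(e)).$$
In particular, the ends of any outer edge of an $n$-vertex near triangulation are joined by a path with at least $\rho(2n-3)$ edges.
\end{lemma}
\begin{proof}
The second statement follows from the first, because $f+e(T)=2n-3$ when $R$ is a single edge. We prove the first by induction on $e(G)$. It is clear for $K_2$. By \eqref{three} we may treat blocks separately, so assume that $G$ is $2$-connected.

If $R$ is a single edge, then $\mu(G)$ is odd. The strip $G-xy$ has an induced bottom and $\mu(G-xy)=\mu(G)-1$. Since all positive values of $\varphi$ are odd, induction gives the result. If $T$ has a chord $e$, apply induction to the strip between $e$ and $T$. Then replace this strip by the top edge $e$, with the length of the path just found, and apply induction again. So we may assume that $R$ and $T=xcc'\ldots y$ are both induced, with at least two edges each.

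By Lemma \ref{lem:phi}$(i)$, if $d$ is the sum of the two largest of three positive integers $d_1,d_2,d_3$, then
\begin{equation}\label{top two}
\varphi(d)\ge\varphi(d_1)+\varphi(d_2)+\varphi(d_3).
\end{equation}

{\it Case} 1. $c$ has a neighbor on $R-x$.

Let $z$ be the one closest to $y$. Let $W$ be the part of $G$ bounded by $xcz$ and the $x$-$z$ subpath of $R$. Let $f_W\le 2|W|-5$ be its number of inner faces, and put $b=\rho(f_W)$. All chords of the outer cycle of $W$ are incident with $c$, so $W-z$ and $W-x$ are near triangulations. By induction they contain, respectively, an $x$-$c$ path $P_1$ and a $c$-$z$ path $P_2$, each with at least $b$ edges.

Let $G'$ be the $c$-$y$ strip with top $T-x$ whose bottom is $cz$ followed by the rest of $R$; if $z=y$ this is a single edge. Its bottom is induced, so it has a $c$-$y$ path $P_3$ of length at least $\rho(\mu(G'))$. Consider the $x$-$y$ paths $xc\cup P_3$, $P_1\cup P_3$, and $xc\cup P_2$ continued along $R$. The longest has length at least the sum of the two largest of $\lambda(xc)$, $b$, and $\rho(\mu(G'))$. As $\mu(G)=\varphi(\lambda(xc))+f_W+\mu(G')$, we are done by \eqref{top two}.

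\medskip
{\it Case} 2. $c$ has no neighbor on $R-x$.

Choose a triangle $xcz$ whose interior $W$ is maximal. Then $z$ is an inner vertex of $G$. Define $f_W$, $b$, $P_1$, and $P_2$ as in Case 1, and delete the inner vertices of $W$.

Suppose that $\lambda(cc')\le\min\{\lambda(xc),b\}$. Delete $c$, which is incident with no chord of the outer cycle, and give the new top edge $xz$ length $\lambda(xc)+b$. Each inner face at $c$ outside $W$ is replaced by a new top edge of length $1$. So $\mu$ does not decrease, by \eqref{top two}. Apply induction, and replace $xz$ by $xc\cup P_2$ if it is used.

Otherwise, contract $xc$ and give the new top edge $xc'$ length $\lambda(cc')+\max\{\lambda(xc),b\}$. The result is a strip in which $R$ is still induced, and again $\mu$ does not decrease. Apply induction. If the first edge of the resulting path comes from an edge at $c$, precede it by the longer of $xc$ and $P_1$.
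\end{proof}

We also need a form of the canonical ordering of Kant and He \cite{KH}.

\begin{lemma} \label{lem:sweep}
Let $K$ be a triangulation with at least four vertices and no separating triangle, and let $xya$ and $yav$ be distinct faces. One can pass from $X=\{x,a\}$ to $X=V(K)\setminus\{y,v\}$ by adding one vertex at a time, so that $K[X]$ and $K-X$ are always near triangulations.
\end{lemma}
\begin{proof}
The graph $K$ is $K_4$ or is $4$-connected, so $\{x,a\}$ has the required property. Given $X$ with $|K-X|\ge 3$, let $C$ be the outer cycle of $K-X$. Take a shortest subpath of $C-yv$ that has at least two edges and adjacent ends $s,t$. Its internal vertices are incident with no chord of $C$. Each of its edges lies on a face whose third corner is in $X$. These corners are not all the same vertex $z$, since $stz$ would then be a separating triangle. So some internal vertex has two neighbors in $X$, and we may add it to $X$.
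\end{proof}

\section{Triangulations} \label{sec:triangulations}

To prove Theorem \ref{main triangulation} by induction we allow weights. Let $G$ be a triangulation with a \emph{root edge} $xy$. The two faces containing $xy$ are the \emph{root faces}. They have positive integer weights, and all other faces have weight $1$. We write $w(W)$ for the total weight of a patch $W$. An edge of a path may \emph{use} one root face $Z$ that contains it, and then has length $\rho(w(Z))$ instead of $1$. No face may be used twice.

Let $K$ be obtained from $G$ by deleting the inner vertices of some patches that contain no root face, so that each face of $K$ is a patch of $G$. A face of $K$ \emph{belongs to} a set $X\subseteq V(K)$ if at least two of its corners are in $X$. Let $w(X)$ be the total weight of these faces, and let $X^+$ consist of $X$ and their inner vertices. If $X$ and $Y$ are disjoint, then paths in $X^+$ and $Y^+$ are disjoint and use different faces.

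\begin{lemma} \label{lem:sets}
Suppose that $K-X$ is connected and $\{x,y\}\not\subseteq X$.
\begin{enumerate}[$(i)$]
\item If $K[X]$ is a near triangulation and $Z$ is a face of $K$ with exactly two corners $s,t$ in $X$, then $X^+$ contains an $s$-$t$ path of length at least $\rho(w(X)-w(Z))$ that neither uses $Z$ nor enters its interior.
\item If $K[X]$ is an $s$-$t$ chain and both $s$ and $t$ have neighbors in $K-X$, then $X^+$ contains an $s$-$t$ path of length at least $\rho(w(X)/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $(i)$, first delete the inner vertices of $Z$. A patch minus one corner is a near triangulation, so the hypotheses pass from $X$ to $X^+$. We may thus assume that $K=G$, and also that $|X|\ge 2$. Draw $G-X$ in the outer face of $G[X]$. The faces belonging to $X$ are the inner faces of $G[X]$, each of weight $1$, together with one face $F$ for each occurrence of an edge on the outer boundary. Give that occurrence length $\rho(w(F))$.

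For $(i)$, apply Lemma \ref{lem:strip} with bottom $st$. For $(ii)$, a shortest $s$-$t$ path divides $G[X]$ into two strips having this path as their bottom. One of them has $\mu\ge w(X)/2$.
\end{proof}

Let $W$ be a patch with corners $s,t,z$ such that $W-z$ does not contain both $x$ and $y$. The argument for $(i)$ gives an $s$-$t$ path in $W-z$ of length at least $\rho(w(W))$ that uses no face outside $W$. We call this going from $s$ to $t$ \emph{through $W$}.

With all weights equal to $1$, the next result is the upper bound in Theorem \ref{main triangulation}.

\begin{theorem} \label{weighted}
Let $G$ have total weight $M$, and suppose that each root face has weight at most $3M/4$. Then $G-xy$ has an $x$-$y$ path of some length $q$ with $2h(q)\ge M$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with $|G|$ minimum. Call a number \emph{balanced} if it lies in $[M/4,3M/4]$. By \eqref{split},
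\begin{equation}\tag{$*$}\label{star}
\text{for balanced $s$, every $x$-$y$ path in $G-xy$ is shorter than $\rho(s)+\rho(M-s)$.}
\end{equation}
Let the root faces be $Z=xya$ and $Z'=xya'$, where $w(Z)\le w(Z')$.

\begin{claim}
We have $w(Z')<M/4$, and no separating triangle contains $xy$.
\end{claim}
\begin{proof}
Lemma \ref{lem:sets}$(i)$ gives an $x$-$a'$ path in $G-y$ of length at least $\rho(M-w(Z'))$. We can append $a'y$ using $Z'$. So $w(Z')$ is not balanced, by \eqref{star}.

If a separating triangle contains $xy$, replace its lighter side by one root face of the same weight, and apply minimality. An edge using the new face can be replaced by a path through that side, a contradiction.
\end{proof}

In particular $|G|\ge 4$. Let $K$ be obtained by deleting the inner vertices of all patches that contain no root face. Then $K$ contains $x,y,a,a'$ and has no separating triangle, so it is $K_4$ or is $4$-connected. Let $U_x=xau$ and $U_y=yav$ be the faces of $K$, other than $Z$, that contain $xa$ and $ya$.

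\begin{claim} \label{cl:neighbors}
Neither $w(U_x)$ nor $w(U_y)$ is balanced.
\end{claim}
\begin{proof}
Apply Lemma \ref{lem:sets}$(i)$ to $V(K)\setminus\{a,y\}$ and the face $U_x$. This gives an $x$-$u$ path of length at least $\rho(t)$, where $t=M-w(U_x)-w(U_y)-w(Z)$. Continue to $a$ through $U_x$, and then to $y$ through the heavier of $Z$ and $U_y$. Since $t\ge w(Z')\ge w(Z)$, inequality \eqref{three} shows that the length is at least $\rho(w(U_x))+\rho(M-w(U_x))$. Now use \eqref{star} and symmetry.
\end{proof}

The next claim does not use $w(Z)\le w(Z')$, so its analogue at $a'$ also holds.

\begin{claim} \label{cl:lightest}
If $w(U_x)$ and $w(U_y)$ are less than $M/4$, then both are at least $w(Z)$.
\end{claim}
\begin{proof}
Otherwise we may assume by symmetry that $U_x$ is lightest among $U_x,U_y,Z$. Delete the inner vertices of $U_x$ and $U_y$, and contract $xa$ to $x$. Give the new root face $xyv$ weight $t=w(U_x)+w(U_y)+w(Z)<3M/4$. Minimality gives an $x$-$y$ path $P$ in this graph; let $xz$ be its first edge. We find a path in $G$ that is at least as long, which is a contradiction.

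If $P$ does not use the new face, insert $a$ after $x$ if necessary. Otherwise, since $\rho(w(Z))+\rho(w(U_y))\ge\rho(t)$ by \eqref{three}, it suffices to go through both $Z$ and $U_y$. If $xv$ uses the new face, go from $x$ to $a$ through $Z$ and on to $v$ through $U_y$. Suppose that $vy$ uses it. If $xz\in E(G)$, go from $v$ to $a$ through $U_y$ and on to $y$ through $Z$. If not, go from $x$ to $a$ through $Z$, follow $az$ and $P$ to $v$, and go to $y$ through $U_y$.
\end{proof}

\begin{claim} \label{cl:heavy}
Every face of $K$ has weight at most $3M/4$.
\end{claim}
\begin{proof}
Suppose that a face $A$ of $K$ has $w(A)>3M/4$. It is not a root face. In each case below we find $s$ and $q$ with $w(A)\le s\le M$ and $2h(q)\ge s$, and an $x$-$y$ path of length at least $q+\rho(\frac{M-s}2)$. By \eqref{extend}, this is a contradiction. Let $N_x=N_K[x]\setminus\{y\}$ and $N_y=N_K[y]\setminus\{x\}$.

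\medskip
{\it Case} 1. $K=K_4$.

By symmetry, $A=U_x=xaa'$. Put $t=\min\{w(Z),w(U_y)\}$, $t'=\max\{w(Z'),w(U_y)\}$, and $s=w(A)+t$. Then $M-s\le 2t'$. Regard $A$ as a triangulation with root edge $xa'$ whose outer face has weight $t$. Minimality gives an $x$-$a'$ path of length $q$ with $2h(q)\ge s$.

If its edge $aa'$ uses the outer face, go through $U_y$ instead, and continue to $y$ through $Z'$. Otherwise, continue to $y$ through the heavier of $Z'$ and $U_y$, and let $xa$ use $Z$ if it used the outer face. Either way, the length is at least $q+\rho(t')$.

\medskip
{\it Case} 2. $K$ is $4$-connected, and $N_x$ or $N_y$ contains at most one corner of $A$.

Say $N_y$ does. The graph $K[N_y]$ is a $2$-connected fan whose induced cycles are all facial, so $K-N_y$ is connected. Let $J$ be the vertex set of the block of $K-N_y$ that contains two corners of $A$. Put $s=w(J)\ge w(A)$. If $x\in J$, let $c=x$ and $X_1=\{x\}$. Otherwise let $c$ be the vertex of $J$ that separates $x$ from the rest of $J$ in $K-N_y$, and let $X_1$ be the vertex set of the chain of blocks from $x$ to $c$.

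Let $X_2=V(K)\setminus(J\cup X_1)$. Each vertex of $X_2\setminus N_y$ has a fan of three paths to $N_y$ in $K$. At most one of them meets $J\cup X_1$, since this set is a connected union of blocks of $K-N_y$. Hence $K[X_2]$ is $2$-connected. Both $K-X_1$ and $K-X_2$ are connected. There is no edge between $J\setminus\{c\}$ and $X_1\setminus\{c\}$, so every face belongs to exactly one of $J,X_1,X_2$.

Add a new vertex adjacent to the whole outer cycle of the near triangulation $G[J^+]$. No root face belongs to $J$, so the resulting triangulation has $s$ faces. Apply minimality to it, with unit weights and with the root edge joining $c$ to the new vertex. We get a path in $J^+$ with $q-1$ edges, where $2h(q)\ge s$, from $c$ to some outer vertex $z$.

The vertex $z$ lies in a face of $K$ with exactly two corners in $J$, and is adjacent to the third corner $z'$. As $z'$ has two neighbors in the block $J$, it lies in $N_y\setminus\{y\}$. Lemma \ref{lem:sets}$(ii)$ gives an $x$-$c$ path in $X_1^+$ and a $z'$-$y$ path in $X_2^+$ of total length at least $\rho(\frac{M-s}{2})$. These three paths and $zz'$ form the required path.

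\medskip
{\it Case} 3. $K$ is $4$-connected, and $N_x$ and $N_y$ each contain at least two corners of $A$.

We have $N_x\cap N_y=\{a,a'\}$ and $aa'\notin E(K)$, so exactly one of $a,a'$ is a corner of $A$. We will not use $w(Z)\le w(Z')$, so assume that it is $a$. Of the other two corners, one is in $N_x$ and one is in $N_y$. If the former were $x$, the latter would have to be $y$, and conversely. So neither is $x$ or $y$, and hence $A=auv$. By \ref{cl:lightest}, both $w(U_x)$ and $w(U_y)$ are at least $w(Z)$.

Let $s=w(A)$. By minimality, $A$ contains a $u$-$v$ path of length $q$ with $2h(q)\ge s$. Let $X_1=\{x,u\}$ and $X_2=V(K)\setminus\{x,u,a\}$. A facial triangle and one more vertex contain no induced separating cycle, so $K[X_2]$ is $2$-connected. Every face other than $A$ and $Z$ belongs to $X_1$ or $X_2$, and $w(X_i)\ge w(Z)$ for $i=1,2$. By Lemma \ref{lem:sets}$(ii)$ and \eqref{three}, there are an $x$-$u$ path in $X_1^+$ and a $v$-$y$ path in $X_2^+$ of total length at least
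$$\rho\bigl(\tfrac12(w(X_1)+w(X_2)+w(Z))\bigr)=\rho\bigl(\tfrac{M-s}{2}\bigr).$$
Together with the path in $A$, they form the required path.
\end{proof}

The last three claims show that $w(U_x)$ and $w(U_y)$ both lie in $[w(Z),M/4)$. Now consider the sets $X$ from Lemma \ref{lem:sweep}, and put $\alpha(X)=w(X)+w(U_y)$. Apply Lemma \ref{lem:sets}$(i)$ to $X$ and $Z$, and continue from $a$ to $v$ through $U_y$. Since $w(X)-w(Z)\ge w(U_x)\ge w(Z)$, inequality \eqref{three} shows that this $x$-$v$ path has length at least $\rho(\alpha(X))$. Applying Lemma \ref{lem:sets}$(i)$ to $V(K)\setminus X$ and $U_y$ gives a $v$-$y$ path of length at least $\rho(M-\alpha(X))$. So $\alpha(X)$ is never balanced.

For the first set $\alpha(X)<3M/4$. For the last set $M-\alpha(X)$ is the weight of one face, so $\alpha(X)\ge M/4$ by \ref{cl:heavy}. Hence there are consecutive sets $X$ and $X\cup\{d\}$ with
$$\alpha:=\alpha(X)<M/4\qquad\text{and}\qquad\beta:=M-\alpha(X\cup\{d\})<M/4.$$
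Let $Y=V(K)\setminus(X\cup\{d\})$. By planarity, exactly two faces at $d$ meet both $X$ and $Y$. Call them $A$ and $B$, with $w(A)\ge w(B)=:\gamma$. Then $M=w(A)+\alpha+\beta+\gamma$, so $w(A)$ is balanced. We will contradict \eqref{star} by finding a path of length at least $\rho(w(A))+\rho(\alpha+\beta+\gamma)$.

If $\alpha\ge\beta$, keep the $x$-$v$ path found above for $X$, and let $S=Y\cup\{d\}$ and $e=vy$. If $\alpha<\beta$, keep the $a$-$v$ path through $U_y$ and the $v$-$y$ path in $Y^+$, and let $S=X\cup\{d\}$ and $e=xa$. It remains to join the ends of $e$ in $S^+$. The graph $K[S]$ is a near triangulation. Its outer cycle $C$ contains $e$, and the two edges of $C$ at $d$ lie on $A$ and $B$.

If $\gamma\ge\min\{\alpha,\beta\}$, follow $C-e$ and go through both $A$ and $B$. This suffices, as $\rho(\gamma)+\rho(\max\{\alpha,\beta\})\ge\rho(\alpha+\beta+\gamma)$.

So let $\gamma<\min\{\alpha,\beta\}$. Deleting $e$ and the edge on $A$ from $C$ leaves two disjoint paths, possibly trivial. Extend them to disjoint chains in $K[S]$ with the same ends, choosing their vertex sets $S_1,S_2$ with maximal union. Then $S_1\cup S_2=S$. Indeed, a remaining component would have three neighbors in $S_1\cup S_2$, hence two in the same chain, and this chain could be enlarged. Every face belonging to $S$ belongs to $S_1$ or $S_2$, except for $A$ and the face outside $C$ at $e$. Apply Lemma \ref{lem:sets}$(ii)$ to both chains, and join the two paths through $A$. Apart from the passage through $A$, the resulting $x$-$y$ path has length at least
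\begin{align*}
&\rho(\alpha)+\rho\bigl(\tfrac12(\beta+\gamma)\bigr) &&\text{if }\alpha\ge\beta,\\
&\rho(\beta)+\rho(w(U_y))+\rho\bigl(\tfrac12(\alpha+\gamma-w(U_y)-w(Z))\bigr) &&\text{if }\alpha<\beta.
\end{align*}
In each line the first argument of $\rho$ is the largest. By \eqref{three} and $w(Z)\le w(U_y)$, both expressions are at least $\rho(\alpha+\beta+\gamma)$.
\end{proof}

For the rest of the proof we fix $\ell\ge 3$ and write $\eta=h(\ell)$. Note that $\eta\ge\ell-1$, $h(2\ell)=3\eta$, and $h(2\ell-1)\le 3\eta-2$. A cycle is \emph{long} if its length is at least $2\ell+2$.

\begin{lemma} \label{lem:unrooted}
Let $G$ be an $n$-vertex triangulation.
\begin{enumerate}[$(i)$]
\item If $G$ has no long cycle, then $n\le 3\eta+1$. If it has no cycle longer than $2\ell$, then $n\le 3\eta$.
\item If $G$ is $P_{3\ell+2}$-free, then $n<6\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second statement of $(i)$ follows from Theorem \ref{main triangulation}. For the first we use Tutte's theorem \cite{Tutte} that a $4$-connected plane graph has a Hamiltonian cycle through any two edges of a face. If $G$ has no separating triangle, then $n\le 2\ell+1\le 3\eta+1$. Otherwise take a minimal side of a separating triangle, with corners $s,t,z$ and $i\ge 1$ inner vertices. This side is $K_4$ or is $4$-connected, so it has an $s$-$t$ path of length $i+1$ avoiding $z$. Applying Theorem \ref{main triangulation} to the other side gives $n-i-2\le h(2\ell-i)\le 3\eta-1-i$.

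For $(ii)$, suppose that $n\ge 6\eta\ge 3\ell+2$, so that $G$ has $M\ge 12\eta-4$ faces. We find $s$ and $q$ with
\begin{equation}\label{pieces}
s\ge M/4-1,\qquad 2h(q)\ge\max\{M/2,\,M-1-s\},\qquad \rho(s)+q\le 3\ell.
\end{equation}
Suppose first that the smaller side of some separating triangle has $s>M/4$ faces. Go through this side and apply Theorem \ref{weighted} to the other. This gives a cycle of length at least $\rho(s)+q$, where $2h(q)\ge M-s$. Every cycle of $G$ has length at most $3\ell$, since $G$ is connected and $P_{3\ell+2}$-free. So \eqref{pieces} holds.

Otherwise, delete the inner vertices of the smaller side of every separating triangle. The resulting triangulation has no separating triangle, and its faces have weight at most $M/4$. Each step in Lemma \ref{lem:sweep} transfers two faces. So there is a partition $(X,Y)$ into near triangulations with $M/4\le w(X)\le M/2$. Let $s=w(X)-1=2|X^+|-3$. Contracting $X^+$ gives a triangulation with $w(Y)$ faces. By Theorem \ref{weighted}, $G$ has a path of length $q$, where $2h(q)\ge w(Y)$, that meets $X^+$ exactly in its last vertex. Lemma \ref{lem:strip} extends it inside $X^+$ by at least $\rho(s)$ edges, and again \eqref{pieces} holds.

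Now $s\ge 3\eta-2>3h(\ell-1)\ge\varphi(\ell-1)$, so $\rho(s)\ge\ell$. Also $h(q)\ge 3\eta-1$, so $q\ge 2\ell$. By \eqref{pieces}, equality holds in both. But then $s\ge M-1-6\eta\ge 6\eta-5>3\eta\ge\varphi(\ell)$, a contradiction.
\end{proof}

\section{The $2$-Connected Case} \label{sec:2-connected}

All graphs are now unweighted. Define
$$g(G)=\eta\, e(G)-(3\eta-1)|G|.$$
Then $g(K_1)=1-3\eta$, $g(K_2)=2-5\eta$, and $g(G)=|G|-6\eta$ for a triangulation $G$. A graph is \emph{light} at an edge $uv$ if all its $u$-$v$ paths have length at most $\ell$, and \emph{heavy} at $uv$ otherwise. We use two reductions.

First, let $\{u,v\}$ be a $2$-cut of a $2$-connected planar graph $G$, and let $D$ be a component of $G-\{u,v\}$. Then $G_1=(G-D)+uv$ and $G_2=G[V(D)\cup\{u,v\}]+uv$ are $2$-connected minors of $G$, and
\begin{equation}\label{cut}
g(G)\le g(G_1)+g(G_2)-g(K_2).
\end{equation}

Second, let $G$ be a $3$-connected plane graph with a facial cycle $F$ of length at least four. Recall that $F$ is induced. If an edge $e$ of $F$ lies in a triangle, let $W_e$ be the maximal patch that has $e$ on its boundary and does not contain the face $F$. It meets $F$ only in $e$, and the patches of distinct edges of $F$ share no face. Deleting the inner vertices of $W_e$ leaves a $3$-connected graph. Let $G_e$ be obtained from that graph by contracting $e$. Then $G_e$ is $2$-connected, and
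\begin{equation}\label{contract}
g(G)=g(G_e)+g(W_e)-g(K_2).
\end{equation}
If $e$ lies in no triangle, let $G_e=G/e$, so that $g(G)<g(G_e)$. We call $e$ \emph{reducible} if $g(G)\le g(G_e)$.

\begin{lemma} \label{lem:rooted}
Let $j\in\{-1,0,1,2\}$. Let $G$ be a $2$-connected planar graph with an edge $xy$ such that every $x$-$y$ path has length at most $\ell+j$. If $j>0$, suppose also that $G-\{x,y\}$ is connected and that neither $G-x$ nor $G-y$ has a long cycle. Then
$$g(G)\le g(K_2)+h(\ell+j)-\eta.$$
\end{lemma}
\begin{proof}
We use induction on $|G|$. For triangulations this is Theorem \ref{main triangulation}.

Suppose that $G$ has a $2$-cut $\{u,v\}$, and choose $D$ to avoid $x$ and $y$. Then $G_1$ satisfies the hypotheses. If $G_2$ is light at $uv$, we are done by induction and \eqref{cut}. So assume that it is heavy for every such $D$. Each $u$-$v$ path through $D$ extends to an $x$-$y$ path along any two disjoint paths from $\{x,y\}$ to $\{u,v\}$. Hence $j>0$, and so $\{u,v\}\ne\{x,y\}$. It follows that $j=2$ and that any two such paths have total length $1$.

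By symmetry, $v=y$ and the edge $xu$ is the only $x$-$u$ path in $G-y$. As $G-\{x,y\}$ is connected, the only neighbors of $x$ are $u$ and $y$. As $G-x$ has no long cycle, there is only one choice of $D$. So $G_1$ is a triangle, and \eqref{cut} gives $g(G)\le g(G_2)$. Now apply induction to $G_2$ and $uy$, with $j=1$.

Finally, suppose that $G$ is $3$-connected and has a facial cycle $F$ of length at least four. Choose $e\in E(F)$ with no end in $\{x,y\}$ so that $W_e$, if it exists, does not contain both $x$ and $y$. This is possible: the second condition is automatic if $x$ or $y$ is on $F$, and otherwise $xy$ lies in at most two of the patches. The graph $G_e$ satisfies the hypotheses, so it suffices to show that $e$ is reducible. We may assume that $W_e$ exists.

We claim that there are two disjoint paths from $\{x,y\}$ to corners of $W_e$, meeting $W_e$ only in their last vertices, of total length at least $2$. This is clear if $x,y\notin V(W_e)$. Otherwise we may assume that $y$ is the corner not on $e$. By the maximality of $W_e$, the vertex $x$ is not adjacent to both ends of $e$. So one of the two paths of a fan from $x$ to these ends in $G-y$ has length at least $2$, and the claim follows. Thus $W_e$ is light at one of its boundary edges. By induction $g(W_e)\le g(K_2)$, so $e$ is reducible by \eqref{contract}.
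\end{proof}

\begin{lemma} \label{lem:reducible}
Let $G$ be a $3$-connected plane graph that is not a triangulation. Then some nontriangular face has a reducible edge, or $G$ has a cycle of length at least $3\ell+2$.
\end{lemma}
\begin{proof}
Suppose that there is no reducible edge. Then $G$ has a triangle, so we can choose a minimal patch $S$ containing a nontriangular face $F$. At most one edge of $F$ is on the boundary of $S$. Let $e$ be any other edge of $F$. The patches $W_e$ and $S$ share a face. They do not together contain all faces, or else the patch complementary to $W_e$ would contradict the choice of $S$. So $W_e$ is properly contained in $S$, and is therefore a triangulation.

As $g(W_e)>g(K_2)$, we have $|W_e|\ge\eta+3$. By Lemma \ref{lem:strip}, the ends of $e$ are joined in $W_e$ by a path of length at least $\rho(2\eta+1)$ that avoids the third corner. Lemma \ref{lem:phi}$(ii)$ gives $\varphi(\lfloor 2\ell/3\rfloor)\le 2\eta$, so this length is at least $(2\ell+1)/3$. Replace three edges of $F$ by such paths. For a fourth edge $e'$, Lemma \ref{lem:rooted} shows that $W_{e'}$ is heavy at $e'$, so we can replace $e'$ by a path of length at least $\ell+1$ in $W_{e'}$. Only this last path can contain a corner outside $F$. We therefore obtain a cycle of length at least $3\ell+2$.
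\end{proof}

\begin{lemma} \label{lem:blocks}
Let $G$ be a $2$-connected planar graph.
\begin{enumerate}[$(i)$]
\item If $G$ has no long cycle, then $g(G)\le g(K_1)$. The inequality is strict if $G$ has no cycle longer than $2\ell$.
\item If $G$ is $P_{3\ell+2}$-free, then $g(G)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
All hypotheses pass to minors, and we use induction on $|G|$. For triangulations, apply Lemma \ref{lem:unrooted}. For other $3$-connected graphs, Lemma \ref{lem:reducible} gives a reducible edge $e$, and we apply induction to $G_e$.

So let $\{u,v\}$ be a $2$-cut. If $G_1$ or $G_2$ is light at $uv$, we are done by \eqref{cut}, Lemma \ref{lem:rooted}, and induction. If both are heavy, then $G$ has a long cycle, so we are in case $(ii)$. Each $G_i-\{u,v\}$ has a path on at least $\ell$ vertices whose ends are adjacent to $u$ and $v$. With a long cycle on the other side, this would give a $P_{3\ell+2}$ in $G$. Thus $(i)$ applies to $G_1$ and $G_2$, and $g(G)\le 2g(K_1)-g(K_2)=-\eta$.
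\end{proof}

\section{The Main Proof} \label{sec:main}

The lower bounds were proved in Section \ref{sec:strategy}. For the upper bounds, note that $g$ is additive over components, that $g(K_2)<g(K_1)<0$, and that a connected graph $G$ satisfies
\begin{equation}\label{sum}
g(G)=g(K_1)+\sum_{B}\bigl(g(B)-g(K_1)\bigr),
\end{equation}
where the sum is over its blocks. In a connected $P_{3\ell+2}$-free graph, at most one block has a cycle longer than $2\ell$, since two such blocks give a path on $4\ell+1$ vertices.

\begin{proof}[Proof of Theorem \ref{main EG}]
For $(i)$, let $\ell=\lfloor k/3\rfloor$. By the remarks above and Lemma \ref{lem:blocks}, every component of $G$ has $g<0$. For $(ii)$, let $\ell=\lfloor(k-1)/2\rfloor$. Then $G$ has no long cycle, so \eqref{sum} and Lemma \ref{lem:blocks}$(i)$ give $g(G)\le g(K_1)$. These are the stated inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
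Let $G$ be an extremal $n$-vertex graph. By the construction, $g(G)>-6\eta$. For a subgraph $D$, put $c(D)=g(G)-g(G-D)$.

\begin{claim} \label{cl:six}
There is $N=N(k)$ such that every $P_k$-free planar graph $H$ with $|H|>N$ has a set $S$ of at most two vertices for which six components of $H-S$ have at most $N$ vertices each and have neighborhood exactly $S$.
\end{claim}
\begin{proof}
Take a depth-first search forest of $H$ and join its roots to a new root. This tree has depth less than $k$, and every edge of $H$ joins a vertex to one of its ancestors. Let $N$ bound the order of a tree of this depth in which each vertex has at most $6\cdot 2^k$ children. Choose a deepest vertex with more children than this. The subtrees of its children have at most $N$ vertices each, and six of them have the same neighborhood $S$ in $H$. Since $H$ has no $K_{3,3}$ minor, $|S|\le 2$.
\end{proof}

Apply the claim to $G$. If one of the six components $D$ has $c(D)<0$, delete it and repeat. Each deletion increases the negative integer $g(G)$, so there are fewer than $6\eta$ deletions. If $n>(6\eta+1)N$, we therefore reach a graph, still called $G$, in which all six components have $c(D)\ge 0$. It suffices to show that
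\begin{equation}\label{goal}
g(G)\le g(K_2)+\sigma,
\end{equation}
since for the original graph this inequality says $e(G)\le 3n-5-(n-2-\sigma)/\eta$.

Theorem \ref{main EG}$(i)$ rules out $S=\varnothing$. The strict inequality in Lemma \ref{lem:blocks}$(i)$, together with \eqref{sum}, rules out $|S|=1$. So $S=\{x,y\}$. For each component $D$ of $G-S$ with neighborhood $S$, let $B_D$ be the block of $G[V(D)\cup S]+xy$ containing $xy$. It is planar, being a minor of $G$, and $B_D-S$ is connected. Let $\ell_D$ be the length of a longest $x$-$y$ path in $B_D$. The other blocks of $G[V(D)\cup S]+xy$ are blocks of $G$. If none of them has a long cycle, then
\begin{equation}\label{bridge}
c(D)\le g(B_D)-g(K_2).
\end{equation}
Any three such components $D,D',D''$ give a path on $\ell_D+\ell_{D'}+\ell_{D''}-1$ vertices, so
\begin{equation}\label{lengths}
\ell_D+\ell_{D'}+\ell_{D''}\le 3\ell+r.
\end{equation}
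Among our six components, at most two have $\ell_D>\ell$ and at most one fails \eqref{bridge}. The others have $\ell_D=\ell$, by Lemma \ref{lem:rooted} with $j=-1$. So at least three components have $\ell_D=\ell$.

Now let $D$ be any component of $G-S$ with a neighbor in $S$. Each of $x$ and $y$ is the end of a path on $2\ell$ vertices in $G-D$. Hence neither $G[V(D)\cup\{x\}]$ nor $G[V(D)\cup\{y\}]$ has a long cycle. It follows that $c(D)\le 0$ if $D$ has exactly one neighbor in $S$, and that \eqref{bridge} holds if it has two. In the latter case $\ell_D\le\ell+2$ by \eqref{lengths}, and Lemma \ref{lem:rooted} gives
$$c(D)\le h(\ell+j_D)-\eta,\qquad\text{where } j_D=\max\{\ell_D-\ell,0\}.$$
By \eqref{lengths}, the numbers $j_D$ sum to at most $r$. Components with no neighbor in $S$ have $c(D)<0$. Therefore $g(G)\le g(K_2)+\sum_D c(D)\le g(K_2)+\sigma$, which is \eqref{goal}.
\end{proof}

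\section{Future Work} \label{sec:future}

We have not determined $\ex_{\cP}(n,C_k)$, where only one cycle length is forbidden. Our construction shows that it is at least $(3-1/h(\lfloor(k-1)/2\rfloor))n-6$. By Theorem \ref{main EG}$(ii)$, any construction with a larger leading coefficient must contain cycles longer than $k$. This happens for $k=7$, where the true coefficient is $18/7$ rather than $5/2$ \cite{C7,GLZ}. It would be interesting to find all $k$ for which it happens. Our reductions do not apply directly, since contracting an edge can create a $k$-cycle.

Theorem \ref{main triangulation} concerns cycles through a prescribed edge. One can also ask for the exact largest order of a triangulation with a given circumference, which is the parameter in the construction of \cite{CLLS}. The upper bound that follows from our results is not sharp in general, but we expect the exact values to satisfy the same recurrence as $h$, with different initial terms.

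\end{document}
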